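\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Bin}{Bin}

\title{The threshold for K\"uhn--Osthus partitions with prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$\ell$-partition} of a graph $G$ is a partition of $V(G)$ into non-empty sets $S,T$ such that $G[S]$ and $G[T]$ have minimum degree at least $\ell$ and each vertex of $S$ has at least $\ell$ neighbours in $T$. K\"uhn and Osthus showed that sufficiently high connectivity forces an $\ell$-partition with both parts $\ell$-connected. A conjecture of Thomassen from 1989 asserts that one may in addition prescribe $\ell$ vertices of $S$. We prove that for all $n>\ell\ge3$, the minimum degree that forces an $\ell$-partition with $\ell$ prescribed vertices in $S$, in graphs on at most $n$ vertices, is
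\[
\Theta\left(\ell+\frac{\log n}{\log(2+\ell^{-1}\log n)}\right).
\]
The connectivity that forces such a partition with $G[T]$ being $\ell$-connected has the same order. It follows that Thomassen's conjecture fails for every fixed $\ell\ge3$, and that the connectivity needed for its conclusion is $(\log n)^{1-o(1)}$.
\end{abstract}

\section{Introduction}
A graph is \emph{$\ell$-connected} if it has more than $\ell$ vertices and remains connected whenever fewer than $\ell$ vertices are deleted. Thomassen~\cite{Th83} and Hajnal~\cite{Ha} proved that every graph of sufficiently high connectivity has a vertex partition into two $\ell$-connected subgraphs. The same holds for minimum degree, where the optimal bound is due to Stiebitz~\cite{St}. These theorems give no control over the edges between the two parts, which is needed if one wants to find a structure in one part and return the unused vertices to the other.

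This leads to the following notion. An \emph{$\ell$-partition} of $G$ is a partition $(S,T)$ of $V(G)$ into non-empty sets such that $G[S]$ and $G[T]$ have minimum degree at least $\ell$ and every vertex of $S$ has at least $\ell$ neighbours in $T$. We call it \emph{strong} if both $G[S]$ and $G[T]$ are $\ell$-connected. K\"uhn and Osthus~\cite{KO} proved that minimum degree large in terms of $\ell$ forces an $\ell$-partition, and that connectivity large in terms of $\ell$ forces a strong one. Recently Zhou, Yan and Gao~\cite{ZYG} showed that connectivity $641\ell$ suffices. The theorem of K\"uhn and Osthus is the case without prescribed vertices of a conjecture that Thomassen~\cite{Th89} made in 1989; see also~\cite{KLRW,KO}.

\begin{conj}[\cite{Th89}]\label{conj}
For every $\ell$ there exists $k$ such that for every $k$-connected graph $G$ and every set $X$ of $\ell$ vertices, $G$ has a strong $\ell$-partition $(S,T)$ with $X\subseteq S$.
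\end{conj}

Conjecture~\ref{conj} would imply the path removal conjecture of Lov\'asz~\cite{Lo}, that any two vertices of a highly connected graph are joined by a path whose deletion leaves an $\ell$-connected graph. Indeed, any path in $G[S]$ between the two vertices would do. A tournament analogue of Conjecture~\ref{conj} was proved by Kim, K\"uhn and Osthus~\cite{KKO}. For a related conjecture from~\cite{Th89}, on spanning bipartite subgraphs, a series of papers starting with Delcourt and Ferber~\cite{DF} gives bounds that depend logarithmically on the order of the graph; see~\cite{CHS,GHZ}.

We study how the requirement in Conjecture~\ref{conj} depends on the order. For $n>\ell$, let $g(\ell,n)$ be the least $k$ such that for every graph $G$ on at most $n$ vertices with $\delta(G)\ge k$ and every set $X$ of $\ell$ vertices, $G$ has an $\ell$-partition $(S,T)$ with $X\subseteq S$. Define $f'(\ell,n)$ in the same way, but assuming that $G$ is $k$-connected and asking also that $G[T]$ be $\ell$-connected. Define $f(\ell,n)$ by assuming that $G$ is $k$-connected and asking for a strong $\ell$-partition. Thus $f'\le f$, and Conjecture~\ref{conj} says that $f(\ell,n)$ is bounded for each $\ell$. Put
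\[
\lambda(\ell,n):=\ell+\frac{\log n}{\log(2+\ell^{-1}\log n)}.
\]
Our main theorem determines $g$ and $f'$ up to an absolute constant factor.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all integers $n>\ell\ge3$, both $g(\ell,n)$ and $f'(\ell,n)$ lie between $\lambda(\ell,n)/11$ and $C\lambda(\ell,n)$.
\end{theorem}

For fixed $\ell\ge 3$, both thresholds are therefore $\Theta(\log n/\log\log n)$. The lower bound needs only one prescribed vertex. It also settles Conjecture~\ref{conj}.

\begin{cor}\label{cor}
There is an absolute constant $C$ such that for all integers $n>\ell\ge3$,
\[
\lambda(\ell,n)/11\le f(\ell,n)\le C(\ell+\log n).
\]
In particular, Conjecture~\ref{conj} is false for every $\ell\ge3$.
\end{cor}

The two bounds in Corollary~\ref{cor} differ by a factor $O(\log\log n)$, and we have not closed this gap. By Theorem~\ref{main}, the $\ell$-connectivity of $G[S]$ is the only requirement that could cost more than $O(\lambda(\ell,n))$. We also leave the case $\ell=2$ of Conjecture~\ref{conj} undecided.

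\medskip

The upper bound in Corollary~\ref{cor} comes from a uniformly random partition, using a theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}. Theorem~\ref{main} concerns degrees below $\log n$, where this fails. There we have to look for $S$ inside a much sparser random set, in which many vertices may have no neighbour at all. Deleting such vertices can start a long cascade of further deletions, and a union bound cannot exclude it. Our main task is to show that the cascade is unlikely to reach any one given vertex. For the lower bound we attach the leaves of a tree to a set of hubs, so that a subgraph of minimum degree three containing the root must use many hubs. Two known ideas enter here. Adding a vertex for each $k$-set of hubs is a standard obstruction to partitions with domination; see~\cite{CGK,KO}. The tree acts as a formula of threshold gates, as in the work of Hirt and Maurer~\cite{HM}, and we analyse it by the amplification method of Valiant~\cite{Va}.

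\medskip

In Section~\ref{sec-prelim} we state two main lemmas, deduce Theorem~\ref{main} and Corollary~\ref{cor} from them, and sketch their proofs. The lemmas are proved in Sections~\ref{sec-lower} and~\ref{sec-upper}.

\section{Preliminaries and notation}\label{sec-prelim}
Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and logarithms are natural unless a base is shown. A subset of $V(G)$ is \emph{$p$-random} if it contains each vertex independently with probability $p$. We use Chernoff's inequality in the form
\begin{equation}\label{chernoff}
\PP\big(\Bin(z,p)\le pz/2\big)\le e^{-pz/8}.
\end{equation}
We also use the fact that an $\ell$-connected graph stays $\ell$-connected when a new vertex with at least $\ell$ neighbours is added.

\subsection{Cores and random sampling}

\begin{defn}
Given a graph $G$, an integer $\ell$ and a set $R\subseteq V(G)$, let $\core(R)$ be the union of all sets $S\subseteq R$ with $\delta(G[S])\ge\ell$.
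\end{defn}

Every vertex of $\core(R)$ has at least $\ell$ neighbours in $\core(R)$, and $\core(R)\subseteq\core(R')$ whenever $R\subseteq R'$. One obtains $\core(R)$ from $R$ by repeatedly deleting a vertex with fewer than $\ell$ remaining neighbours.

The only external result we need is the vertex sampling theorem of~\cite{CGGHK}, with sampling probability $1/2$.

\begin{lemma}[\cite{CGGHK}]\label{lem-sampling}
There is an absolute constant $C_0$ with the following property. If $G$ is $k$-connected, $k\ge C_0\log|G|$, and $U$ is a $1/2$-random subset of $V(G)$, then with probability at least $9/10$ the graph $G[U]$ has connectivity at least $k/C_0$.
\end{lemma}

When most vertices are kept, a smaller connectivity suffices. To see this we replace vertices by cliques, a device also used in~\cite{CGK}.

\begin{prop}\label{prop-sampling}
Let $k,\ell,m$ be positive integers and let $G$ be $k$-connected, where $k\ge2C_0\ell$ and $km\ge C_0\log(m|G|)$. If $R$ is a $2^{-m}$-random subset of $V(G)$, then $G-R$ is $2\ell$-connected with probability at least $9/10$.
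\end{prop}

\begin{proof}
Form $G'$ by replacing each vertex of $G$ by a clique of $m$ copies and each edge by a complete bipartite graph. Deleting fewer than $km$ vertices of $G'$ empties fewer than $k$ of these cliques, so $G'$ is $km$-connected. Let $U$ be a $1/2$-random subset of $V(G')$, and let $R$ be the set of vertices of $G$ with no copy in $U$. Then $R$ is $2^{-m}$-random. By Lemma~\ref{lem-sampling}, with probability at least $9/10$ the graph $G'[U]$ is $2\ell m$-connected. In that case $|G-R|\ge|U|/m>2\ell$. Moreover, if fewer than $2\ell$ vertices separated $G-R$, then their fewer than $2\ell m$ copies in $U$ would separate $G'[U]$.
\end{proof}

Our first main lemma gives the lower bounds.

\begin{lemma}\label{lem-lower}
For all integers $k\ge\ell\ge3$ there is a $k$-connected graph $G$ with $|G|\le(5k/\ell)^{5k}$ and a vertex $x$ with the following property. If $x\in S\subseteq V(G)$ and $\delta(G[S])\ge\ell$, then some vertex of $G$ has all its neighbours in $S$.
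\end{lemma}

The second says that any given vertex is likely to be supported by a sparse random set.

\begin{lemma}\label{lem-upper}
Let $0<p\le10^{-3}$ and let $k,\ell$ be positive integers with $k\ge\ell p^{-8}$. Let $G$ be a graph with $\delta(G)\ge k$ and $|G|\le p^{-k}$, and let $R$ be a $q$-random subset of $V(G)$, where $q\ge2p$. Then every vertex $x$ satisfies
\[
\PP\big(x\notin\core(R\cup\{x\})\big)\le e^{-p^4k/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $L=\ell^{-1}\log n$ and $u=\log n/\log(2+L)$, so that $\lambda(\ell,n)=\ell+u$.

We start with the lower bound. The graph $K_{\ell+1}$ is $\ell$-connected and has no $\ell$-partition, so $g(\ell,n),f'(\ell,n)>\ell$. Let $k=\lfloor u/10\rfloor$ and suppose that $k\ge\ell$. Then $5k/\ell\le L/(2\log(2+L))\le L$, and hence
\[
5k\log(5k/\ell)\le u\log(2+L)=\log n.
\]
So the graph $G$ of Lemma~\ref{lem-lower} has at most $n$ vertices. In an $\ell$-partition $(S,T)$, every vertex of $G$ has a neighbour in $T$. Thus $G$ has no $\ell$-partition with $x\in S$, and $g(\ell,n),f'(\ell,n)>k$. Whether or not $k\ge\ell$, both functions are at least $\max\{\ell,u/10\}\ge\lambda(\ell,n)/11$.

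For the upper bound, let $C$ be a large constant and let $k\ge C(\ell+u)$ be an integer. Let $G$ be a graph on at most $n$ vertices with $\delta(G)\ge k$, and let $X$ be a set of $\ell$ vertices. Put $p=(\ell/k)^{1/8}$, so that $p\le10^{-3}$. As $\log(2+L)\le\sqrt{2+L}$, we have $k/\ell\ge C(1+L/\sqrt{2+L})\ge\sqrt{2+L}$. Therefore
\begin{equation}\label{klog}
k\log(1/p)=\frac k8\log\frac k\ell\ge\frac{Cu}{16}\log(2+L)=\frac C{16}\log n.
\end{equation}
Let $m=\lfloor\log_2(1/(2p))\rfloor$ and $q=2^{-m}$. Then $2p\le q\le4p$ and $\log(1/p)\le m\le k<n$. Let $R$ be a $q$-random subset of $V(G)$. We claim that each of the following fails with probability at most $1/10$.
\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} $X\subseteq\core(R\cup X)$.
\item\label{A2} Every vertex of $G$ has at least $k/2$ neighbours outside $R$.
\item\label{A3} If $G$ is $k$-connected, then $G-R$ is $2\ell$-connected.
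\end{enumerate}
By~\eqref{klog} we have $n\le p^{-k}$, so Lemma~\ref{lem-upper} shows that~\ref{A1} fails with probability at most $\ell e^{-p^4k/2}=\ell e^{-\ell p^{-4}/2}\le1/10$. For~\ref{A2}, fix $k$ neighbours of each vertex. The probability that at least half of them lie in $R$ is at most
\[
2^kq^{k/2}\le(16p)^{k/2}\le p^{k/4}\le n^{-C/64},
\]
and a union bound applies. Finally, $km\ge\frac C{16}\log n\ge C_0\log(mn)$ by~\eqref{klog}, so~\ref{A3} follows from Proposition~\ref{prop-sampling}.

Fix $R$ satisfying~\ref{A1}--\ref{A3}, and put $S=\core(R\cup X)$ and $T=V(G)\setminus S$. Then $X\subseteq S$ and $\delta(G[S])\ge\ell$. The set $T$ contains $T_0:=V(G)\setminus(R\cup X)$, and every vertex of $G$ has at least $k/2-\ell\ge\ell$ neighbours in $T_0$. So $(S,T)$ is an $\ell$-partition. If $G$ is $k$-connected, then $G[T_0]$ is $\ell$-connected by~\ref{A3}, and hence so is $G[T]$.
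\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bound holds as $f\ge f'$. Let $G$ be a $k$-connected graph on at most $n$ vertices, where $k\ge C(\ell+\log n)$ and $C$ is large, and let $X$ be a set of $\ell$ vertices. Let $U$ be a $1/2$-random subset of $V(G)$. By Lemma~\ref{lem-sampling}, with probability at least $4/5$ both $G[U]$ and $G-U$ are $2\ell$-connected. By~\eqref{chernoff}, with probability at least $1-2ne^{-k/16}\ge9/10$ every vertex has at least $k/4\ge2\ell$ neighbours in each of $U$ and $V(G)\setminus U$. When both events occur, $S=U\cup X$ and $T=V(G)\setminus S$ form a strong $\ell$-partition.
\end{proof}

\subsection{Outline of the proof}
The graph in Lemma~\ref{lem-lower} consists of a clique $H$ of hubs, a vertex attached to each $k$-subset of $H$, and a $k$-ary tree with root $x$ in which each leaf is joined to $k$ random hubs. If $S$ contains no whole neighbourhood, then it contains fewer than $k$ hubs. On the other hand, a tree vertex in $S$ needs $\ell-1\ge2$ neighbours in $S$ below it. For a fixed small set of hubs, the probability that this can be arranged falls doubly exponentially with the height of the vertex. A tree of height $O(\log k)$ therefore defeats all small sets of hubs at once.

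For Lemma~\ref{lem-upper}, we first show that every dense subgraph contains a vertex that is very likely to be in the core (Section~\ref{subs-dense}). The vertices not known to have this property then span a sparse graph. They can be arranged in at most $k+1$ levels so that each has many neighbours on lower levels (Section~\ref{subs-levels}). We pass a bound on the failure probability up through the levels (Section~\ref{subs-propagate}). The initial bound is only $e^{-p^4k}$, so we cannot afford to lose even a factor of two per level. If a vertex has many neighbours on a single lower level, then independence and convexity make the loss very small. Otherwise it has many neighbours far below it, and the loss is shared among the levels in between.

\section{Forcing a whole neighbourhood}\label{sec-lower}

\begin{proof}[Proof of Lemma~\ref{lem-lower}]
Put
\[
r=\ell-1,\qquad a=5k/\ell,\qquad M=\lceil3a^2\rceil,\qquad h=\lceil\log_2(4k^2)\rceil.
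\]
Then $r\ge2$ and $5\le a\le e^k$. Since $r\ge2\ell/3$, we also have
\begin{equation}\label{binom}
\binom kr\le\Big(\frac{ek}r\Big)^r\le a^r
\qquad\text{and}\qquad
\binom{Mk}k\le(eM)^k\le(9a^2)^k\le a^{4k}.
\end{equation}
We build $G$ in three steps.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item\label{B1} Take a clique on a set $H$ of $Mk$ vertices.
\item\label{B2} For every $k$-set $A\subseteq H$, add a new vertex $w_A$ with neighbourhood $A$.
\item\label{B3} Add a rooted tree on new vertices in which the root $x$ has height $h$, each vertex of height $j\ge2$ has $k$ children of height $j-1$, and the leaves have height $1$. Join each leaf $v$ to a $k$-set $Y_v\subseteq H$, to be chosen below.
\end{enumerate}
If the tree is added in order of increasing height, then every vertex outside $H$ has $k$ neighbours at the time it is added. So $G$ is $k$-connected. The tree has at most $k^h$ vertices, and
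\[
h\log k\le3\log^2k+3\log k\le6k\le4k\log a.
\]
Together with~\eqref{binom}, this gives $|G|\le3a^{4k}\le a^{5k}$.

For a $k$-set $A\subseteq H$, call a leaf $v$ \emph{$A$-active} if $|Y_v\cap A|\ge r$. Call any other tree vertex \emph{$A$-active} if at least $r$ of its children are $A$-active.

\begin{claim}\label{cl-inactive}
The sets $Y_v$ can be chosen so that $x$ is not $A$-active for any $k$-set $A\subseteq H$.
\end{claim}

\begin{proof}
Choose the sets $Y_v$ independently and uniformly at random. Fix $A$, let $\pi_j$ be the probability that a given vertex of height $j$ is $A$-active, and put $\pi_0=|A|/|H|=1/M$. For $1\le j\le h$ we have
\begin{equation}\label{recursion}
\pi_j\le\binom kr\pi_{j-1}^r\le(a\pi_{j-1})^r.
\end{equation}
For $j=1$, this holds because a given $r$-subset of $A$ lies in $Y_v$ with probability at most $(k/|H|)^r$. For $j\ge2$, it holds because distinct children of a vertex have disjoint sets of leaves below them, and so are $A$-active independently.

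We deduce that $\pi_j\le a^{-2}e^{-2^j}$ for $0\le j\le h$. This is true for $j=0$, as $M\ge ea^2$. If it is true for $j-1$, then~\eqref{recursion} and $r\ge2$ give $\pi_j\le(a^{-1}e^{-2^{j-1}})^2$, as required. Hence the expected number of sets $A$ for which $x$ is $A$-active is at most
\[
a^{4k}\pi_h\le e^{4k^2}\cdot a^{-2}e^{-4k^2}<1.\qedhere
\]
\end{proof}

Fix the sets $Y_v$ as in Claim~\ref{cl-inactive}, and let $S\ni x$ satisfy $\delta(G[S])\ge\ell$. Suppose that $|S\cap H|<k$, and take a $k$-set $A$ with $S\cap H\subseteq A\subseteq H$. A tree vertex in $S$ has at least $r$ neighbours in $S$ other than its parent. These lie in $A$ if the vertex is a leaf, and are its children otherwise. By induction on the height, every tree vertex in $S$ is $A$-active. This includes $x$, a contradiction. So $S$ contains a $k$-set $A\subseteq H$, and all neighbours of $w_A$ lie in $S$.
\end{proof}

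\section{Prescribed vertices in cores of sparse random sets}\label{sec-upper}
This section proves Lemma~\ref{lem-upper}. Let $G,p,q,k,\ell$ be as in its statement, and let $R_1,R_2$ be independent $p$-random subsets of $V(G)$. Since $q\ge2p$, we can couple $R$ to contain $R_1\cup R_2$. As the core is monotone, it suffices to prove the lemma for $R=R_1\cup R_2$. For $j\ge0$, put
\[
\beta_j:=\exp\left(-p^4k+jp^4/4\right).
\]
Since $p^4k\ge p^{-4}$, we have $e^{-p^4k}\le p^5$, and so
\begin{equation}\label{small}
e^{-2p^4k}\le p^5\beta_j\qquad\text{for all }j\ge0.
\end{equation}

\subsection{Finding a reliable vertex in a dense subgraph}\label{subs-dense}
Call a vertex $v$ \emph{reliable} if $\PP\big(v\notin\core(R_1\cup\{v\})\big)\le\beta_0$. This is a property of $v$ and $G$, and does not depend on the outcome of $R_1$.

\begin{prop}\label{prop-reliable}
Every non-empty set $U\subseteq V(G)$ with $\delta(G[U])\ge pk/4$ contains a reliable vertex.
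\end{prop}

\begin{proof}
Let $U_1=U\cap R_1$ and $Q=U_1\setminus\core(U_1)$. The vertices of $Q$ can be deleted from $U_1$ one at a time, each having fewer than $\ell$ neighbours when it is deleted. So at most $\ell|Q|$ edges of $G[U_1]$ meet $Q$, and the degrees in $G[U_1]$ of the vertices of $Q$ sum to at most $2\ell|Q|$. Hence at least half of the vertices of $Q$ have at most $4\ell$ neighbours in $U_1$.

The expected number of neighbours in $U_1$ of a vertex $v\in U$ is at least $p^2k/4\ge8\ell$. By~\eqref{chernoff}, the probability that $v$ lies in $U_1$ and has at most $4\ell$ neighbours there is at most $pe^{-p^2k/32}$. It follows that
\[
\sum_{v\in U}p\cdot\PP\big(v\notin\core(U_1\cup\{v\})\big)=\EE|Q|\le2p|U|e^{-p^2k/32}.
\]
Thus some $v\in U$ has $\PP\big(v\notin\core(U_1\cup\{v\})\big)\le2e^{-p^2k/32}\le\beta_0$. As $U_1\subseteq R_1$, this vertex is reliable.
\end{proof}

\subsection{Arranging the vertices in levels}\label{subs-levels}
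We use the usual peeling of a sparse graph into layers, as in~\cite{BE}. Let $B_0$ be the set of vertices that are not reliable. For $j\ge1$, let $B_j$ be the set of vertices of $B_{j-1}$ with more than $k/2$ neighbours in $B_{j-1}$.

\begin{claim}\label{cl-levels}
The set $B_{k+1}$ is empty.
\end{claim}

\begin{proof}
By Proposition~\ref{prop-reliable}, every non-empty induced subgraph of $G[B_0]$ has a vertex of degree less than $pk/4$. So every $U\subseteq B_0$ spans at most $pk|U|/4$ edges. Taking $U=B_{j-1}$ gives
\[
\frac k2|B_j|\le2e(G[B_{j-1}])\le\frac{pk}2|B_{j-1}|.
\]
Hence $|B_{k+1}|\le p^{k+1}|G|\le p<1$.
\end{proof}

Give the reliable vertices \emph{level} $0$, and give the vertices of $B_{j-1}\setminus B_j$ level $j$. By Claim~\ref{cl-levels}, every vertex has level at most $k+1$. As $\delta(G)\ge k$, every vertex of positive level has at least $k/2$ neighbours of lower level.

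We now define \emph{good} vertices, in terms of $R_1$ and $R_2$, by induction on the level.
\begin{enumerate}[label={\bfseries C\arabic*}]
\item\label{C1} A vertex $v$ of level $0$ is good if $v\in\core(R_1\cup\{v\})$.
\item\label{C2} A vertex of positive level is good if at least $\ell$ of its neighbours of lower level are good and lie in $R_2$.
\end{enumerate}
The other vertices are \emph{bad}. Whether a vertex of level $j$ is good is determined by $R_1$ and the restriction of $R_2$ to the levels below $j$.

\begin{claim}\label{cl-good}
Every good vertex $v$ lies in $\core(R\cup\{v\})$.
\end{claim}

\begin{proof}
We use induction on the level. For level $0$ the claim follows from~\ref{C1}. Otherwise, each of the $\ell$ neighbours $w$ given by~\ref{C2} lies in $R$, and so by induction in $\core(R\cup\{w\})=\core(R)$. Thus $\core(R)\cup\{v\}$ induces a graph of minimum degree at least $\ell$.
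\end{proof}

\subsection{Finishing the proof of Lemma~\ref{lem-upper}}\label{subs-propagate}

\begin{claim}\label{cl-bad}
A vertex of level $j$ is bad with probability at most $\beta_j$.
\end{claim}

\begin{proof}
We use induction on $j$. For $j=0$ this is the definition of a reliable vertex. Let $v$ have level $j\ge1$, and put $b=\lceil p^{-2}\rceil$. In each of two cases we choose a set $N$ of neighbours of $v$ of lower level. We write $s=|N|$, and let $Z$ be the number of good vertices in $N$.

\medskip
\noindent\emph{Case 1: at least $k/4$ neighbours of $v$ have level at most $j-b$.}
Let $N$ be the set of these neighbours, and let $z=\lceil16p^3k\rceil\le17p^3k$. By induction, $\EE(s-Z)\le s\beta_{j-b}$. As $z/s\le68p^3$, Markov's inequality gives
\[
\PP(Z<z)\le\frac{s\beta_{j-b}}{s-z}\le(1+136p^3)\beta_{j-b}.
\]
Now expose $R_1$, and then expose $R_2$ one vertex at a time in order of non-decreasing level. When a vertex is reached, we already know whether it is good, and it lies in $R_2$ with conditional probability $p$. So testing the first $z$ good vertices of $N$ for membership of $R_2$ gives $z$ independent trials with success probability $p$, where we add fresh independent trials if $Z<z$. If $Z\ge z$ and $v$ is bad, then fewer than $\ell$ of these trials succeed. Since $pz\ge16p^4k\ge2\ell$, it follows from~\eqref{chernoff} and~\eqref{small} that
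\[
\PP(Z\ge z\text{ and $v$ is bad})\le e^{-2p^4k}\le p^5\beta_{j-b}.
\]
As $137p^3\le p^2/4\le bp^4/4$, we conclude that
\[
\PP(v\text{ is bad})\le(1+137p^3)\beta_{j-b}\le e^{bp^4/4}\beta_{j-b}=\beta_j.
\]

\medskip
\noindent\emph{Case 2: fewer than $k/4$ neighbours of $v$ have level at most $j-b$.}
Then at least $k/4$ neighbours have level strictly between $j-b$ and $j$, and there are at most $b-1\le p^{-2}$ such levels. So we can choose a set $N$ of $s\ge p^2k/4$ neighbours, all on the same level $i<j$. The set of good vertices in $N$ is determined by $R_1$ and the restriction of $R_2$ to the levels below $i$. It is therefore independent of $N\cap R_2$, and
\[
\PP(v\text{ is bad})\le\EE\,\varphi(Z),\qquad\text{where }\varphi(z):=\PP\big(\Bin(z,p)<\ell\big).
\]
Let $z_0=2\ell/p$. Since $\ell\le p^8k$, we have $z_0/s\le8p^5$. For every integer $0\le z\le s$,
\begin{equation}\label{chord}
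\varphi(z)\le\frac{s-z}{s-z_0}+e^{-ps/8}.
\end{equation}
Indeed, for $z\le z_0$ the right-hand side is at least $1$. For $z\ge z_0$ we have $\varphi(z)\le e^{-pz/8}$ by~\eqref{chernoff}. The convex function $e^{-pz/8}$ is at most the right-hand side of~\eqref{chord} at $z=z_0$ and at $z=s$, and hence on the whole interval between them.

By induction, $\EE(s-Z)\le s\beta_{j-1}$. Also $e^{-ps/8}\le e^{-p^3k/32}\le e^{-2p^4k}$. Taking expectations in~\eqref{chord} and using~\eqref{small}, we obtain
\[
\PP(v\text{ is bad})\le\frac{s\beta_{j-1}}{s-z_0}+p^5\beta_{j-1}
\le(1+17p^5)\beta_{j-1}\le e^{p^4/4}\beta_{j-1}=\beta_j.\qedhere
\]
\end{proof}

Every vertex $x$ has level at most $k+1\le2k$. By Claims~\ref{cl-good} and~\ref{cl-bad},
\[
\PP\big(x\notin\core(R\cup\{x\})\big)\le\PP(x\text{ is bad})\le\beta_{2k}=e^{-p^4k/2}.
\]
This proves Lemma~\ref{lem-upper}.\qed

\end{document}
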